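# No-Regret Learning Against the First Best via Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In repeated bilateral trade, an intermediary sets prices for a stream of sellers and buyers with private valuations. Letting it carry money across rounds is known to give sublinear regret against the best fixed price. That benchmark, however, can be an arbitrarily small fraction of the first-best gain from trade. We show that the first best itself becomes attainable once the intermediary can also carry goods.

With room for $K$ identical items, and starting with no cash and no stock, a truthful posted-price learner that never runs a deficit has regret $O(\sqrt T\log T+T/(K+1))$ against the first best on adversarial valuations. It observes only whether its offers are accepted. Every truthful learner has regret $\Omega(\sqrt T+T/(K+1))$, even with full feedback. With $O(\log T)$ initial cash, the upper bound extends to markets with several goods, many agents and arbitrary complementarities, and to clairvoyant planners that have storage of their own. For i.i.d. valuations with full feedback, the loss due to limited storage is doubly exponentially small in $K$, so $O(\log\log T)$ units suffice.

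## 1 Introduction

A seller owns an item, a buyer wants it, and each privately knows what it is worth to them. The efficient, or *first-best*, outcome is to trade exactly when the buyer's value is higher. Myerson and Satterthwaite (1983) proved that an intermediary generally cannot reach this outcome while respecting incentives, voluntary participation and its own budget.

Online learning in bilateral trade, introduced by Cesa-Bianchi et al. (2021), therefore aims at a weaker target: the best fixed price in hindsight. On adversarial valuations even this target is out of reach if the budget must balance in every round (see also Azar et al., 2022). Bernasconi et al. (2024) reached it by requiring only *global* budget balance, so that early profits can pay for later subsidies. Their two open questions have since been answered. Chen et al. (2025) showed that their $\tilde O(T^{3/4})$ rate for partial feedback is optimal. Ma et al. (2026) showed that the optimal competitive ratio against the best budget-feasible distribution over prices is $2$.

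Both benchmarks are far from efficient. If valuations are $(x,x+g)$ with $x$ uniform, a fixed price captures an $O(g)$ fraction of the first best, and a feasible distribution captures at most twice as much. The original question thus remains:

> *Can a truthful intermediary, with no prior knowledge and no outside funding, match the first best on every sequence of valuations?*

It cannot if each item must reach a buyer in the round in which it is offered. But dealers in commodities, securities or permits trade identical, durable goods and keep a stock of them. We apply to goods the relaxation that Bernasconi et al. applied to money: what is bought now may be sold later. Under this assumption the answer is yes, and we determine how much storage is needed.

| | Storage | Benchmark | Feedback | Regret |
|---|---|---|---|---|
| Bernasconi et al. | none | fixed price | full | $\tilde\Theta(\sqrt T)$ |
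| Bernasconi et al.; Chen et al. | none | fixed price | one or two bits | $\tilde\Theta(T^{3/4})$ |
| Bernasconi et al.; Ma et al. | none | price distribution | partial | linear (optimal ratio $2$) |
| **This paper** | $K$ | **first best** | two bits or full | $\tilde\Theta(\sqrt T+T/(K+1))$ |

*Table 1: Adversarial bilateral trade with global budget balance and no initial cash.*

### 1.1 Overview of Our Results

- **The first best in bilateral trade.** Without initial cash, posted prices give regret $O(\sqrt T\log T+T/(K+1))$ (Theorem 4.5). Every truthful learner has regret $\Omega(\sqrt T+T/(K+1))$ (Theorem 4.7). Hence the first best is learnable exactly when $K\to\infty$. The bounds match up to constants for $K+1\le\sqrt T/\log T$.

- **Arbitrary markets.** In any market of fixed size with indivisible goods, $O(\log T)$ initial cash gives the same upper bound (Theorem 4.1). Valuations may have complements, and Walrasian equilibria need not exist. Without initial cash, the rate is preserved in complement-free markets, such as double auctions and matching markets. In all other markets the regret stays sublinear when $K\to\infty$ (Theorem 4.5).

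- **Planners with storage.** The benchmark may also store goods. Consider bilateral trade against a clairvoyant planner with capacity $1\le C\le T/2$. With $O(\log T)$ initial cash, the minimax regret is
$$\tilde\Theta\big(\sqrt{CT}+T\min\{1,C/(K+1)\}\big).$$
The lower bound holds even for learners that see the current valuations and ignore incentives and budget (Theorem 4.8).

- **Stochastic valuations.** For every joint distribution of the two valuations, a posted-price policy with $K$ units of storage comes within $2^{-2^{\Omega(K)}}$ per round of the first best. Eleven units bring the loss below $10^{-6}$. With full feedback, $O(\log\log T)$ units give regret $\tilde O(\sqrt T)$ for an unknown distribution (Theorem 5.2).

### 1.2 Challenges and Techniques

**Pricing by stock.** Our starting point is a classical market maker that lowers its price by $\eta$ for each unit it holds. By weak duality, it loses $O(\eta)$ per round against the first best. However, it needs capital of order $1/\eta\approx\sqrt T$ to buy its stock, and our learner has none.

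**Raising the capital.** Earning this sum from same-round trades gives only a $T^{3/4}$ regret bound (Lemma 4.4), and a worse one with complements. Instead, we simulate a fully funded maker that charges random fees, and carry out a fraction $\lambda$ of its trades. Independent sampling does not work, because its noise $\sqrt{\lambda T}$ exceeds the available capital $\lambda\sqrt T$. We select the trades by online discrepancy minimization, treating money as one more coordinate. The error is then logarithmic. Each doubling of the capital, and so of $\lambda$, costs about the same regret, and $O(\log T)$ doublings suffice.

**Lower bounds.** A learner with storage may beat the first best by buying low and selling high. We remove this opportunity by centering the valuations on a martingale. Three valuation profiles around that center then force a loss in each round, even when the learner can trade with one side only.

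**Stationary markets.** For i.i.d. valuations, the further a price is from the center of the market, the more the agents gain from trading with the stock. This surplus pays for larger price steps. In suitable units, a step takes the distance from $g$ to $g+g^2$.

### 1.3 Further Related Works

**Stronger benchmarks.** Lunghi et al. (2026) obtain sublinear regret against the best feasible distribution for stochastic valuations with bounded density. That benchmark is within a factor $2$ of the best fixed price.

**Intermediaries with inventory.** Giannakopoulos et al. (2017), Koutsoupias and Lazos (2018) and Cohen (2026) study posted prices with inventory under stochastic or random-order inputs. Loertscher et al. (2022) show that, with symmetric binary types, storing traders makes the optimal dynamic policy implementable by budget-balanced posted prices. The closest adversarial model is that of Azar et al. (2025). They maximize profit from a full initial inventory and obtain logarithmic competitive ratios under resource augmentation.

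**Borrowed ideas.** Stock-dependent prices and their quadratic potential are standard in market making, Lyapunov optimization and dual descent (Hanson, 2003; Neely, 2010; Neely and Huang, 2010; Balseiro et al., 2023). We claim no novelty for Sections 3.1 and 3.2. Earning before spending, with a geometric grid of margins, comes from Bernasconi et al. Charging a random fee on top of simulated prices appears in Awerbuch et al. (2003) and Azar et al. (2025). We use the balancing algorithm of Alweiss et al. (2021), with repeated halving as in Dwivedi and Mackey (2021). Our martingale instances are in the spirit of Glosten and Milgrom (1985).

## 2 Repeated Trade with Storage

**The learning protocol.** There are $m$ goods and $T\ge2$ rounds. In each round $n\ge2$ new agents arrive. A *trade* is a vector in $\mathcal Z=\{z\in\mathbb Z^m:\|z\|_1\le d\}$. Its positive entries are units that the agent receives, and its negative entries are units that she gives up. We write $D=nd$.

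Agent $i$ of round $t$ has a private valuation $v_{t,i}:\mathcal Z\to\mathbb R\cup\{-\infty\}$. Every valuation $v$ satisfies $v(0)=0$ and
$$v(z-e_j)\ge v(z)-1\ \text{ if } z_j>0,\qquad v(z+e_j)\ge v(z)\ \text{ if } z_j<0. \tag{1}$$
That is, receiving a unit adds at most $1$, and keeping a unit never hurts. In particular $v\le d$. An oblivious adversary chooses all the valuations.

The learner starts with cash $B_0$ and stock $I_0=0$. In round $t$ it makes offers and then executes trades $z_{t,i}$, for which the agents pay $\pi_{t,i}\in\mathbb R$. An agent's utility is $v_{t,i}(z_{t,i})-\pi_{t,i}$, and
$$B_t=B_{t-1}+\sum_i\pi_{t,i},\qquad I_t=I_{t-1}-\sum_iz_{t,i},\qquad \mathrm{GFT}_t=\sum_iv_{t,i}(z_{t,i}).$$
Leftover stock has no value.

*Bilateral trade* is the case $m=d=1$, $n=2$. The seller has $v(-1)=-s_t$ and the buyer has $v(1)=b_t$, with $s_t,b_t\in[0,1]$. The opposite trades have value $-\infty$.

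**Global balance of money and goods.** A learner is *feasible* if, with probability one, $B_t\ge0$ and $I_t\in\{0,\dots,K\}^m$ for all $t$. Bilateral trade with $K=B_0=0$ is the model of Bernasconi et al. Payments cancel between the agents and the learner, so a feasible learner satisfies
$$\sum_t\mathrm{GFT}_t=(\text{total utility of the agents})+B_T-B_0\ \ge\ (\text{total utility of the agents})-B_0. \tag{2}$$

**Incentives and feedback.** Our learners show each agent one of two things:

- a menu, from which her choice is always executed;
- a single offer, which may be executed only if she accepts it.

She can always decline, and she accepts when indifferent. Honest behavior is therefore a dominant strategy with nonnegative utility, for every history and every outcome of the learner's coins. We call such learners *truthful*.

Except in Section 5, the learner observes only these responses. In bilateral trade it posts at most one price to each agent and observes two bits.

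**Benchmarks.** For an integer $0\le C\le T$, let $\mathrm{OPT}_C$ be the largest total gain from trade of any sequence of trades whose stock starts at $0$ and stays in $\{0,\dots,C\}^m$. The planner who chooses this sequence knows the future and has no incentive or budget constraints. The *first best* is $\mathrm{OPT}_0$, which equals $\sum_t(b_t-s_t)^+$ in bilateral trade. The regret is $\mathrm{OPT}_C-\mathbb E\sum_t\mathrm{GFT}_t$.

**Basic trades.** A market is *complement-free* if all its valuations satisfy
$$v(z)\le\sum_{j:z_j\ne0}|z_j|\,v(\operatorname{sgn}(z_j)e_j).$$
This covers subadditive buyers facing unit-supply or additive sellers. In such a market the *basic trades* are the vectors $\pm e_j$. In any other market, all nonzero trades are basic. Let $L$ be the number of basic trades, so that $2m\le L\le(2m+1)^d$.

## 3 Market Making, Thinning and the Algorithm

### 3.1 Bounding the Benchmark by Prices

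For $p\in\mathbb R^m$, let $U_t(p)=\sum_i\max_{z\in\mathcal Z}(v_{t,i}(z)-p\cdot z)$. For $p\in[-1,2]^m$, each summand lies in $[0,3d]$.

**Lemma 3.1.** *For any $p_1,\dots,p_T\in[-1,2]^m$,*
$$\mathrm{OPT}_C\le\sum_tU_t(p_t)+C\Big(m+\sum_{t<T}\|p_{t+1}-p_t\|_1\Big).$$

*Proof.* A plan with stocks $J_t$ gains at most $U_t(p_t)+p_t\cdot(J_{t-1}-J_t)$ in round $t$. Since $J_0=0$,
$$\sum_tp_t\cdot(J_{t-1}-J_t)=\sum_{t<T}(p_{t+1}-p_t)\cdot J_t-p_T\cdot J_T.$$
The claim follows from $J_t\in[0,C]^m$. ∎

### 3.2 The Market Maker

Fix a step $\eta\in(0,1/(2D)]$, and set $\theta=\eta nd^2$ and $h=2m/\eta$.

A *maker with floor* $F\in[D,1/\eta]$ keeps a counter $V\in\mathbb Z^m$, initially $0$. It quotes the prices
$$p_j=1+\eta(F-V_j).$$
A trade $z$ is *allowed* if $z_j\le0$ whenever $p_j>1$, and $z_j\ge0$ whenever $p_j<0$.

In each round, the maker *books* at most one allowed trade per agent. A booked trade $z$ carries a payment $p\cdot z+f$, with a fee $f\ge\theta$. The maker then subtracts the booked trades from $V$. Booking is only an accounting operation; the algorithm decides separately which trades to execute.

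**Lemma 3.2.** *The following hold at the end of every round.*

1. *$V\in[0,3/\eta]^m$ and $p\in[-1,2]^m$, and $p$ has moved by at most $\eta D$ in $\ell_1$ norm during the round. If a trade with $z_j>0$ has ever been booked, then $V_j\ge F-D$.*
2. *If the booked fees total $\Phi$, the booked payments total at least $\Phi/2-h$.*
3. *For any valuation $v$, the maximum $u=\max_z(v(z)-p\cdot z)$ is attained by an allowed trade. If $u>0$, some allowed basic trade has $v(z)-p\cdot z\ge u/d$.*

*Proof.* (1) In one round, $V$ moves by at most $D$ in $\ell_1$ norm. A trade with $z_j>0$ is allowed only when $V_j\ge F$. A trade with $z_j<0$ is allowed only when $V_j\le F+1/\eta$. By induction, $0\le V_j\le F+1/\eta+D\le3/\eta$, and $V_j\ge F-D$ once a trade with $z_j>0$ has been booked. Consequently $-\eta D\le p_j\le1+\eta F\le2$.

(2) Let $H(V)=\sum_j\big((1+\eta F)V_j-\eta V_j^2/2\big)$. Then $H(0)=0$, $H\le h$ and $\nabla H(V)=p$. Suppose $k$ trades with sum $w$ are booked in a round. Then
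$$p\cdot w=H(V)-H(V-w)-\tfrac\eta2\|w\|_2^2,\qquad \tfrac\eta2\|w\|_2^2\le\tfrac\eta2k^2d^2\le\tfrac{k\theta}2 .$$
The last quantity is at most half of the round's fees. Summing over rounds gives the claim.

(3) Take a maximizer $z$ of least $\ell_1$ norm. If $z_j>0$ and $p_j>1$, then $z-e_j$ is at least as good by (1). The same holds for $z+e_j$ if $z_j<0$ and $p_j<0$. So $z$ is allowed.

If $u>0$, then $z\neq0$, so $z$ is itself basic unless the market is complement-free. In that case, $u$ is at most the sum of the utilities of the at most $d$ unit trades that make up $z$. All of these are allowed, and one of them has utility at least $u/d$. ∎

### 3.3 Executing a Fraction of the Trades

**Theorem 3.3** (Alweiss, Liu and Sawhney, 2021, Theorem 1.1). *There are an absolute constant $c_0$ and a randomized online algorithm with the following property. Let $\delta\in(0,1/2]$, and let $a_1,\dots,a_N\in\mathbb R^k$ be any fixed vectors of Euclidean norm at most $1$. The algorithm assigns signs to them so that, with probability at least $1-\delta$, every signed prefix sum has $\ell_\infty$ norm at most $c_0\log(kN/\delta)$.*

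**Lemma 3.4** (Thinning). *Let $\lambda=2^{-j}$ with $j\ge1$, and let $\delta\in(0,1/2]$. There is a randomized online rule that selects from any fixed sequence of $N$ vectors in $\mathbb R^k$ of norm at most $\rho$, with the following guarantee. With probability at least $1-\delta$, in every prefix, the sum of the selected vectors is within $\gamma=c_0\rho\log(kNj/\delta)$ of $\lambda$ times the sum of all the vectors, in $\ell_\infty$ norm.*

*Proof.* Run $j$ independent copies of the algorithm in series, each with failure probability $\delta/j$. Each copy replaces the vectors that it signs negatively by zero and passes the sequence on. Select the vectors that survive all the copies.

Given the coins of the earlier copies, the input of each copy is a fixed sequence. So all the copies succeed with probability at least $1-\delta$. On this event, fix a prefix and let $\Sigma_i$ be its sum after $i$ copies. Then $\|\Sigma_i-\Sigma_{i-1}/2\|_\infty\le\gamma/2$, and hence $\|\Sigma_j-\lambda\Sigma_0\|_\infty\le\frac\gamma2(1+\frac12+\cdots)\le\gamma$. ∎

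### 3.4 The Algorithm: Compound-and-Trade

Set
$$\Lambda=\log_2(mndT),\quad Q=D(Dd+C),\quad \eta=\max\Big\{\frac7K,\ \Lambda\sqrt{\frac{mdL}{QT}}\Big\},\quad \ell=\Big\lceil\log_2\frac4\eta\Big\rceil .$$
If $K=0$ or $\eta>1/(2D)$, the algorithm never trades. Assume otherwise. Since $\eta\ge(QT)^{-1/2}$, we have $\ell=O(\Lambda)$.

Let $\Gamma=c_1d\Lambda$. We choose the absolute constant $c_1\ge1$ so that $\Gamma\ge\gamma$ in Lemma 3.4 whenever $k=m+1$, $N=nT$, $\rho=3d$, $j\le\ell$ and $\delta=1/(\ell T)$. The initial cash is $S=16m\Gamma$. Let $\lambda_0$ be the power of two in $[2\eta\Gamma,4\eta\Gamma)$.

> **Phase I (compounding).** For $\lambda=\lambda_0,2\lambda_0,\dots$, while $\lambda\le1/2$, run one *epoch* with a fresh maker of floor $F=D+\Gamma/\lambda$. In each round of the epoch:
>
> 1. For each agent, draw a basic trade $z$ and a fee $f\in\{\theta,2\theta,\dots,2^{\ell-1}\theta\}$, uniformly and independently. If $z$ is allowed, offer it for the payment $p\cdot z+f$.
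> 2. Book every accepted offer. Pass its vector $(z,\,p\cdot z+f)$ to this epoch's thinning rule, which has rate $\lambda$.
> 3. Execute the selected offers, unless the sum of the epoch's executed vectors would then differ from $\lambda$ times the sum of its booked vectors by more than $\Gamma$ in some coordinate. In that case, execute nothing and *halt* for good.
>
> The epoch ends once its booked fees reach $8h$. The stock it acquired is set aside.
>
> **Phase II (trading).** Start a fresh maker with floor $D$. Offer every agent the menu of all allowed nonzero trades $z$, at payments $p\cdot z+\theta$. Book and execute all the choices.

The floors are valid because $\Gamma/\lambda\le1/(2\eta)$ and $D\le1/(2\eta)$. There are at most $\log_2(1/\lambda_0)\le\ell$ epochs.

Phase I makes single offers because its decision to execute depends on the trade. If it showed a menu, an agent could gain by picking a trade that is more likely to be executed.

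## 4 Adversarial Valuations

### 4.1 $\tilde O(\sqrt T)$ Upper Bound in Arbitrary Markets

**Theorem 4.1.** *Compound-and-Trade is truthful and feasible with initial cash $S=O(md\Lambda)$. Its regret against $\mathrm{OPT}_C$ is*
$$O\Big(\Lambda\sqrt{mdLQT}+\frac{QT}{K+1}\Big).$$
*For fixed $m,n,d$, this is $O\big(\sqrt{(C+1)T}\log T+(C+1)T/(K+1)\big)$.*

We first prove feasibility, and then bound the cost of Phase I.

**Lemma 4.2.** *The algorithm is feasible.*

*Proof.* *Cash.* We claim that the epoch of rate $\lambda$ starts with cash at least $2\lambda h$, and that Phase II starts with at least $2h$. Initially $S\ge2\lambda_0h$. This also covers the case $\lambda_0\ge1$, in which there are no epochs.

Note that $\lambda h\ge4\Gamma$. By step 3 and Lemma 3.2(2), once fees $\Phi$ have been booked in the epoch, the cash is at least
$$2\lambda h+\lambda(\Phi/2-h)-\Gamma .$$
This is always nonnegative, and it is at least $4\lambda h$ when $\Phi\ge8h$. The claim follows by induction. In Phase II the cash drops by at most $h$, again by Lemma 3.2(2).

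*Stock.* Let $A_j$ be the net amount of good $j$ acquired in the current epoch. Step 3 ensures $|A_j-\lambda V_j|\le\Gamma$. Until a trade with $z_j>0$ is booked, $A_j$ cannot decrease, so $A_j\ge0$. Afterwards, Lemma 3.2(1) gives $A_j\ge\lambda(F-D)-\Gamma=0$.

Also $A_j\le3\lambda/\eta+\Gamma\le4\lambda/\eta$, so all the epochs together hold at most $4/\eta$ units of good $j$. Phase II holds between $0$ and $3/\eta$ more. The total is at most $7/\eta\le K$. ∎

For the analysis, let the offers and bookings continue after a halt. The prices $p_t$, the bookings and the epoch boundaries of Phase I then depend only on the valuations and on the draws of step 1. In particular, they do not depend on the thinning coins. Let $\mathcal T_1$ and $\mathcal T_2$ be the sets of rounds in the two phases of this process.

**Lemma 4.3.** *The algorithm halts with probability at most $1/T$. Moreover,*
$$\mathbb E\sum_{t\in\mathcal T_1}\big(U_t(p_t)-D\theta\big)\le18\,dL\ell^2h .$$

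*Proof.* Condition on the draws of step 1. Each epoch then passes a fixed sequence of at most $nT$ vectors to its thinning rule. An accepted payment lies in $[-2d,d]$, so these vectors have norm at most $3d$. Lemma 3.4 and a union bound over the epochs give the first claim.

For the second claim, condition on the history before a round $t\in\mathcal T_1$. Consider an agent with $u=\max_z(v(z)-p_t\cdot z)\ge d\theta$. By Lemma 3.2(3), some allowed basic trade gives her utility $u'\ge u/d$, and $\theta\le u'\le3d<2^\ell\theta$. So one of the possible fees lies in $(u'/2,u']$. This trade and this fee are drawn with probability $1/(L\ell)$, and she then accepts. Her expected booked fee is therefore at least $u/(2dL\ell)$.

Writing $\Phi_t$ for the fees booked in round $t$, and summing over the agents, we get
$$U_t(p_t)\le D\theta+2dL\ell\;\mathbb E[\Phi_t\mid\text{history}].$$
An accepted fee is at most $3d$, so $\Phi_t\le3D\le h$. Each epoch thus books at most $9h$ in fees, and there are at most $\ell$ epochs. ∎

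*Proof of Theorem 4.1.* If the algorithm never trades, its regret is at most $DT$. This is within the stated bound when $K=0$. It is also within the bound when $\eta>1/(2D)$, since then $DT\le2\eta QT$.

Otherwise, Lemma 3.2(3) shows that the agents of a round in Phase II obtain utility at least $U_t(p_t)-n\theta$, provided that the algorithm has not halted. A halt forfeits at most $3DT$ of this utility. By (2) and Lemma 4.3,
$$\mathbb E\sum_t\mathrm{GFT}_t\ \ge\ \mathbb E\sum_{t\in\mathcal T_2}\big(U_t(p_t)-n\theta\big)-3D-S\ \ge\ \mathbb E\sum_{t=1}^TU_t(p_t)-D\theta T-18dL\ell^2h-3D-S .$$

The prices move by at most $\eta D$ per round, apart from at most $\ell$ restarts, each of size at most $3m$. Lemma 3.1 therefore gives, on every sample path,
$$\mathrm{OPT}_C\le\sum_tU_t(p_t)+C(\eta DT+4m\ell).$$
Since $D\theta=\eta D^2d$, the regret is at most
$$\eta QT+\frac{36\,mdL\ell^2}{\eta}+4Cm\ell+3D+S .$$
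The choice of $\eta$ bounds the first two terms as claimed. The other three are $O(\Lambda\sqrt{mdLQT})$, because $C\le\sqrt{QT}$, $m\le\sqrt{mL}$ and $d\le D\le\sqrt Q$. ∎

### 4.2 Starting with No Cash

Some initial cash is necessary when $C\ge1$. Suppose $(s_t,b_t)$ alternates between $(1/3,0)$ and $(1,2/3)$. A learner with no cash can never pay a seller, whereas $\mathrm{OPT}_1=\Omega(T)$. Against the first best, however, the learner can earn the cash $S$ itself.

An *exchange* assigns trades that sum to zero to $r$ distinct agents of a round. Its value is the sum of their values for these trades. We use the following family $\mathcal E$ of exchanges:

- In a complement-free market, $r=2$, and $\mathcal E$ consists of the transfers of one unit between two agents.
- In any other market, $r=n$, and $\mathcal E$ consists of all exchanges.

Let $w_t$ be the maximum of $0$ and the values of the exchanges in $\mathcal E$ in round $t$. The first best of round $t$ is at most $Dw_t$. This is immediate in the second case. In the first case, match each unit received with a unit given up, and apply complement-freeness.

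> **Seed$(S)$.** Let $\varepsilon=(S/T)^{1/r}$. In each round, draw an exchange uniformly from $\mathcal E$. Draw $\pi_1,\dots,\pi_{r-1}$ independently and uniformly from $[-D,D]$, and set $\pi_r=\varepsilon-\sum_{i<r}\pi_i$. Offer the $i$-th agent of the exchange her trade for the payment $\pi_i$. Execute the exchange if all $r$ agents accept. Stop once the cash reaches $S$.

This procedure is truthful, stores nothing, and earns $\varepsilon$ on every executed exchange.

**Lemma 4.4.** *Let $S\ge1$ and $\kappa=|\mathcal E|\,(r-1)!\,(2D)^{r-1}$. The expected total first best of the rounds spent in Seed$(S)$ is at most $2D(\kappa+1)S^{1/r}T^{1-1/r}$.*

*Proof.* Suppose $w_t>\varepsilon$ and a best exchange is drawn. Let $v_1,\dots,v_r$ be the agents' values for their trades. They all accept exactly when $\pi_i\le v_i$ for every $i$.

The vectors $(\pi_1,\dots,\pi_{r-1})$ that satisfy these conditions form a simplex of volume $(w_t-\varepsilon)^{r-1}/(r-1)!$. This simplex lies in $[-D,D]^{r-1}$, because the $r$ payments are at most $d$ each and sum to $\varepsilon$. So the expected profit of any round spent in Seed$(S)$ is at least
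$$\frac{\varepsilon\,((w_t-\varepsilon)^+)^{r-1}}{\kappa}\ \ge\ \frac{\varepsilon^{r-1}(w_t-2\varepsilon)}{\kappa}.$$
The total profit is at most $S+\varepsilon\le2S$. Hence the expected sum of $w_t$ over these rounds is at most $2\varepsilon T+2\kappa S/\varepsilon^{r-1}$. Substituting $\varepsilon$ gives the claim. ∎

**Theorem 4.5.** *There is a truthful, feasible learner with $B_0=0$ whose regret against the first best is:*

1. *$O\big(\sqrt T\log T+T/(K+1)\big)$ in bilateral trade, with two-bit feedback;*
2. *$\mathrm{poly}(m,n,d)\cdot\big(\sqrt T\log T+T/(K+1)\big)$ in complement-free markets;*
3. *$O\big(T^{1-1/n}\log T+T/(K+1)\big)$ in arbitrary markets, for fixed $m,n,d$.*

*Proof.* Run Seed$(S)$ with $S=16m\Gamma$. Then run Compound-and-Trade with $C=0$ on the remaining rounds, padded to length $T$ with agents who never trade.

The first best is additive over rounds, and the gain from trade of Seed$(S)$ is nonnegative. So the regret is at most the sum of the bounds in Lemma 4.4 and Theorem 4.1. In complement-free markets $r=2$, $L=2m$ and $\kappa\le2Dmn^2$, which gives parts 1 and 2. Taking $r=n$ gives part 3. ∎

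### 4.3 $\Omega(\sqrt T+T/(K+1))$ Lower Bound with Full Feedback

We now consider bilateral trade. Let $x_t$ and $y_t$ indicate that the learner trades with the seller and with the buyer, respectively. Thus $\mathrm{GFT}_t=y_tb_t-x_ts_t$ and $I_t=I_{t-1}+x_t-y_t$.

Both of our lower bounds use random instances divided into *blocks*. Within a block, a reference value $X_t\in[0,1]$ starts at $1/2$ and follows a martingale, driven by coins independent of the learner's. The valuations up to round $t$ depend only on the steps up to round $t$.

After $X$ leaves $(1/4,3/4)$, the block *freezes*: $X$ stays constant and $(s_t,b_t)=(1,0)$. The other rounds are *live*. Rounds left over at the end of the horizon are added to the last block as frozen rounds. Write
$$\mathrm{GFT}_t=W_t+X_t(y_t-x_t),\qquad W_t=y_t(b_t-X_t)+x_t(X_t-s_t).$$
In frozen rounds, $W_t\le0$ and the first best is $0$.

**Lemma 4.6.** *The expected sum of $X_t(y_t-x_t)$ over a block is at most $K/2$. Over the first block it is at most $0$.*

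*Proof.* Number the rounds of the block $1,\dots,N$, with $X_0=1/2$, and let $I_0$ be the stock at its start. Then
$$\sum_tX_t(I_{t-1}-I_t)=X_0I_0-X_NI_N+\sum_tI_{t-1}(X_t-X_{t-1}).$$
The last sum has mean zero and $X_NI_N\ge0$. Finally, $I_0\le K$, and $I_0=0$ in the first block. ∎

**Theorem 4.7.** *Consider a learner with capacity $K$ that observes all past valuations. Suppose that in each round it runs a mechanism that is dominant-strategy truthful and individually rational, in expectation over that round's coins. Suppose also that $\mathbb E[B_T]\ge0$ on every sequence. Then on some sequence its regret against the first best is at least*
$$\frac1{672}\max\Big\{\sqrt T,\ \frac{T}{210(K+1)}\Big\}-\frac{B_0}4 .$$

*Proof.* Use blocks of $M=\min\{T,(210(K+1))^2\}$ rounds, and let $\sigma=1/(14\sqrt M)$. In a live round, one of three profiles is drawn uniformly. The table gives offsets from $X_{t-1}$, in units of $\sigma$.

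| Profile | $s_t$ | $b_t$ | $X_t$ |
|---|---|---|---|
| 1 | $-3$ | $-2$ | $-3$ |
| 2 | $-3$ | $3$ | $0$ |
| 3 | $2$ | $3$ | $3$ |

All these values lie in $[0,1]$, since $3\sigma\le1/4$. The expected first best of a live round is $8\sigma/3$. Each step of $X$ has variance $6\sigma^2$. By Chebyshev's inequality, a block freezes with probability at most $96\sigma^2M<1/2$. So it has at least $M/2$ live rounds in expectation.

Let $u_t\ge0$ be the agents' total expected utility in round $t$. The learner's profit is the gain from trade minus the agents' utility. Since $\mathbb E[B_T]\ge0$, we may add a quarter of $\mathbb E[B_T]$ to obtain
$$\mathbb E\sum_t\mathrm{GFT}_t\le\frac{B_0}4+\mathbb E\sum_t\Big(\frac54W_t-\frac14u_t\Big)+\frac54\,\mathbb E\sum_tX_t(y_t-x_t).\tag{3}$$

Fix the history before a live round, and let $y^{(i)}$ be the probability that the buyer trades in profile $i$. In profile 2 she can report her value from profile 1, because the seller's value is the same in both. Truthfulness and individual rationality therefore give her utility at least $5\sigma y^{(1)}$ in profile 2.

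The quantity $b_t-X_t$ equals $\sigma$, $3\sigma$ and $0$ in the three profiles. So the buyer's contribution to the expectation of $\frac54W_t-\frac14u_t$ is at most
$$\frac13\Big(\frac54\sigma\big(y^{(1)}+3y^{(2)}\big)-\frac54\sigma y^{(1)}\Big)\le\frac54\sigma .$$
The same bound holds for the seller, with profile 3 in place of profile 1.

A live round thus contributes at most $5\sigma/2$ to the middle term of (3), which is $\sigma/6$ below its first best. A frozen round contributes at most $0$. The expected shortfall per block is at least $\sigma M/12=\sqrt M/168$.

By Lemma 4.6, the last term of (3) recovers nothing in the first block, and at most $5K/8$ in each later one. If later blocks exist, then $\sqrt M=210(K+1)$, so $5K/8\le\sqrt M/336$. There are at least $T/(2M)$ blocks. Hence the expected regret is at least $T/(672\sqrt M)-B_0/4$, and some fixed sequence attains this value. ∎

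### 4.4 Lower Bound Against Planners with Storage

**Theorem 4.8.** *Let $1\le C\le T/2$. Every online learner with capacity $K$ has regret*
$$\Omega\big(\sqrt{CT}+T\min\{1,C/(K+1)\}\big)$$
*against $\mathrm{OPT}_C$ on some sequence. This holds even if it sees $(s_t,b_t)$ before acting and has no incentive or budget constraints.*

*Proof.* Let $M=\min\{\lfloor T/(2C)\rfloor,\lceil24(K+1)/C\rceil^2\}$ and $\sigma=1/(6\sqrt M)$. A block consists of $M$ stages of $2C$ rounds, and it can freeze only between stages. In a live stage, $s_t=b_t=X_t$ throughout. The value $X$ moves once, by a uniform $\pm\sigma$, after the first $C$ rounds of the stage.

When the move is upward, the planner buys $C$ units before it and sells them after it. This gains $C\sigma/2$ per live stage in expectation. A block freezes with probability at most $16\sigma^2M<1/2$. So the planner gains at least $C\sqrt M/24$ per block.

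For the learner, $W_t\le0$ in every round. By Lemma 4.6, its expected gain is at most $0$ in the first block and at most $K/2$ in each later one. If later blocks exist, then $M=\lceil24(K+1)/C\rceil^2$, so $K/2\le C\sqrt M/48$. There are at least $T/(4CM)$ blocks. The expected regret is therefore at least $T/(192\sqrt M)$, which is the stated bound. ∎

## 5 Stochastic Valuations

Much less storage suffices in a stationary market. Let the pairs $(s_t,b_t)$ be i.i.d. copies of $(s,b)$, with an arbitrary joint distribution on $[0,1]^2$. Write $\mathrm{FB}=\mathbb E(b-s)^+$, and define
$$\mathsf{hi}(x)=\Pr[\min\{s,b\}>x],\qquad\mathsf{lo}(x)=\Pr[\max\{s,b\}<x],$$
$$\varphi(x)=\mathbb E(\min\{s,b\}-x)^++\mathbb E(x-\max\{s,b\})^+ .$$
For $x\in[0,1]$ we have $\varphi(x)=\int_x^1\mathsf{hi}+\int_0^x\mathsf{lo}$. Comparing $x$ with $s$ and $b$ case by case shows that
$$\mathbb E\big[(x-s)^++(b-x)^+\big]=\mathrm{FB}+\varphi(x).\tag{4}$$

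### 5.1 A Price Ladder with Doubly Exponential Steps

A *ladder* is a sequence $1=q_0\ge q_1\ge\dots\ge q_{2k}=0$. It uses capacity $2k-1$, and it always buys and sells the $i$-th unit of stock at price $q_i$.

The two agents are served one after the other. The seller goes first if the round starts with stock below $k$, and the buyer goes first otherwise. No offer is made to a buyer when the stock is empty, or to a seller when it is full. This gives them the same utility as the prices $q_0$ and $q_{2k}$ would.

The policy is truthful. It keeps $B_t+\sum_{1\le i\le I_t}q_i$ constant, so its cash never drops by more than $2k-1$.

Suppose a round starts with stock $i$, and let $[\alpha,\beta]=[q_{i+1},q_i]$. If the seller goes first, she is offered $\alpha$. The buyer is then offered $\alpha$ if the seller accepted, and $\beta$ otherwise. Compared with offering $\alpha$ to both, the agents lose at most $\beta-\alpha$, and only when both values exceed $\alpha$. The buyer-first case is symmetric. By (4), the agents' expected utility is at least $\mathrm{FB}-\Delta_i$, where
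$$\Delta_i=\begin{cases}(\beta-\alpha)\,\mathsf{hi}(\alpha)-\varphi(\alpha)&\text{if }i<k,\\(\beta-\alpha)\,\mathsf{lo}(\beta)-\varphi(\beta)&\text{if }i\ge k.\end{cases}$$

Let $g_1=1$ and $g_{j+1}=g_j+g_j^2$. The sequence begins $1,2,6,42,1806,3263442$, and $g_k\ge2^{2^{k-2}}$ for $k\ge2$.

**Lemma 5.1.** *For every distribution and every $k\ge1$, there is a ladder with $\Delta_i\le1/g_k$ for all $i$.*

*Proof.* The convex function $\varphi$ has a global minimizer $x^*\in[0,1]$. Set $q_k=x^*$. We construct the prices above $x^*$; the construction below $x^*$ is its mirror image.

Let $\tau=\mathsf{hi}(x^*)$. If $\tau=0$, take $q_0=\dots=q_{k-1}=1$. Otherwise, the right derivative of $\varphi$ at $x^*$ is nonnegative, so $\Pr[\max\{s,b\}\le x^*]\ge\tau$. Put $\psi=\varphi(x^*)+1/g_k$. For every $y>0$,
$$\varphi(x^*+y)\ge\tau y\qquad\text{and}\qquad\mathsf{hi}(x^*+y)\le\psi/y,$$
where the second bound is Markov's inequality.

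Let $y_j=g_j\psi/\tau$ and $q_{k-j}=\min\{1,x^*+y_j\}$ for $j=1,\dots,k$. Since $y_k\ge1$, we have $q_0=1$. For the first interval,
$$y_1\,\mathsf{hi}(x^*)=\psi=\varphi(x^*)+1/g_k .$$
For the later ones,
$$(y_{j+1}-y_j)\,\mathsf{hi}(x^*+y_j)\le\frac{g_j^2\psi}{\tau}\cdot\frac{\psi}{y_j}=g_j\psi=\tau y_j\le\varphi(x^*+y_j).$$
Truncating at $1$ only shortens an interval, and an interval of length zero has $\Delta_i\le0$. ∎

By (2), a learner that knows the distribution and has cash and capacity $2k-1$ obtains expected gain from trade at least $T(\mathrm{FB}-1/g_k)-(2k-1)$.

### 5.2 Learning the Ladder

**Theorem 5.2.** *Let $K\ge1$ and $k=\min\{\lfloor(K+1)/2\rfloor,\lceil\log_2\log_2T\rceil+2\}$. Suppose the valuations are i.i.d. from an unknown distribution and are revealed after each round. There is a truthful, feasible learner with $B_0=0$ whose expected regret against the first best is*
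$$O\big(\sqrt{kT\log T}+T/g_k\big).$$
*In particular, capacity $O(\log\log T)$ gives regret $\tilde O(\sqrt T)$.*

*Proof.* Run Seed$(S)$ with $S=2k(\lceil\log_2T\rceil+1)$. By Lemma 4.4, this costs $O(\sqrt{kT\log T})$.

Split the remaining rounds into periods of lengths $1,2,4,\dots$. Use any ladder in the first period. In each later period, use the ladder of Lemma 5.1 for the empirical distribution of the earlier periods. The cash drops by at most $2k-1$ per period, so the learner is feasible.

Consider the period of length $2^j$, and let $\delta_j$ be the largest error of the empirical versions of $\mathsf{hi}$ and $\mathsf{lo}$. These are one-dimensional distribution functions, up to complement. The Dvoretzky–Kiefer–Wolfowitz inequality therefore gives $\mathbb E\,\delta_j=O(2^{-j/2})$.

By the integral formula for $\varphi$, its empirical version is also within $\delta_j$ on $[0,1]$. Hence $\Delta_i\le1/g_k+2\delta_j$ for every $i$ under the true distribution. Summing over the periods, the agents' expected utility in these rounds falls short of the first best by at most $T/g_k+O(\sqrt T)$. Inequality (2) completes the proof. Finally, $g_k\ge T$ when $k=\lceil\log_2\log_2T\rceil+2$. ∎

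## 6 Final Remarks and Open Problems

When goods of each kind are identical and storable, a truthful intermediary can match the first best on adversarial valuations using only money that it earns itself. Theorem 4.7 shows that storage is necessary for this. Our positive results therefore do not apply to perishable services.

Several questions remain open:

- In bilateral trade with large $K$, a factor $\log T$ separates our upper and lower bounds.
- With complements, the regret depends on the number $L$ of basic trades, which can be exponential in $d$. We do not know whether this dependence is necessary, or whether the exponent $1-1/n$ is optimal without initial cash.
- The thinning step needs an oblivious adversary, and we do not treat adaptive ones.
- We have no lower bound matching the doubly exponential decay of Section 5.

## References

- R. Alweiss, Y. P. Liu, M. Sawhney (2021). Discrepancy minimization via a self-balancing walk. STOC; arXiv:2006.14009.
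- B. Awerbuch, Y. Azar, A. Meyerson (2003). Reducing truth-telling online mechanisms to online optimization. STOC.
- Y. Azar, N. Buchbinder, R. Levin, O. Vardi (2025). Competitive bundle trading. arXiv:2507.23047.
- Y. Azar, A. Fiat, F. Fusco (2022). An α-regret analysis of adversarial bilateral trade. NeurIPS.
- S. Balseiro, H. Lu, V. Mirrokni (2023). The best of many worlds: dual mirror descent for online allocation problems. *Operations Research*.
- M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco (2024). No-regret learning in bilateral trade via global budget balance. STOC; arXiv:2310.12370.
- N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi (2021). A regret analysis of bilateral trade. EC.
- H. Chen, Y. Jin, P. Lu, C. Zhang (2025). Tight regret bounds for fixed-price bilateral trade. arXiv:2504.04349.
- I. R. Cohen (2026). Balanced posted prices in stationary two-sided markets. arXiv:2610.31153.
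- R. Dwivedi, L. Mackey (2021). Kernel thinning. COLT.
- Y. Giannakopoulos, E. Koutsoupias, P. Lazos (2017). Online market intermediation. arXiv:1703.09279.
- L. Glosten, P. Milgrom (1985). Bid, ask and transaction prices in a specialist market with heterogeneously informed traders. *Journal of Financial Economics*.
- R. Hanson (2003). Combinatorial information market design. *Information Systems Frontiers*.
- E. Koutsoupias, P. Lazos (2018). Online trading as a secretary problem. arXiv:1812.11149.
- S. Loertscher, E. Muir, P. Taylor (2022). Optimal market thickness. *Journal of Economic Theory*.
- A. Lunghi, M. Piccinato, M. Castiglioni, A. Marchesi (2026). A stronger benchmark for online bilateral trade: from fixed prices to distributions. arXiv:2602.05681.
- M. Ma, H. Song, Y. Tong (2026). Optimal online learning in bilateral trade through interest. arXiv:2611.01999.
- R. Myerson, M. Satterthwaite (1983). Efficient mechanisms for bilateral trading. *Journal of Economic Theory*.
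- M. Neely (2010). Universal scheduling for networks with arbitrary traffic, channels, and mobility. CDC.
- M. Neely, L. Huang (2010). Dynamic product assembly and inventory control for maximum profit. arXiv:1004.0479.
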